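\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\Cal}{C\u{a}lug\u{a}reanu}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vc}{\mathbf{c}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vo}{\mathbf{o}}
\newcommand{\vt}{\mathbf{t}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vV}{\mathbf{V}}
\newcommand{\vC}{\mathbf{C}}
\newcommand{\vn}{\boldsymbol{\nu}}
\newcommand{\A}{\mathcal{A}}

\begin{document}

\title{Local crossings and \Cal's theorem for rough ribbons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The linking number of the edges of a smooth closed ribbon is the sum of its twist and its writhe. Dennis and Hannay explained this by showing that the twist is half the average number of signed local crossings. We remove the smoothness assumption. When twist is measured about short secants, \Cal's theorem holds for every rectifiable ribbon for which either twist or writhe exists, and the local crossing formula holds whenever the writhe integral converges absolutely. We find exactly which moduli of continuity of the tangent guarantee the two formulae. Existence of all the terms is not enough for the local crossing formula: we construct a ribbon with $1/2$-H\"older frame which is nowhere twisted, yet shows one full twist from almost every direction. When twist is computed from the frames alone, \Cal's theorem survives down to the exponent $1/4$, and this exponent is sharp.

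\medskip\noindent
\textbf{Keywords:} ribbon; linking number; twist; writhe; rectifiable curve; critical regularity
\end{abstract}

\section{Introduction}\label{sec:int}

A closed ribbon consists of a closed space curve, its axis, together with a direction at each point in which the axis is pushed aside to make a second edge. Both are usually taken to be smooth, but many of the curves to which the theory is applied are not. Discrete elastic rods are polygons (Bergou \textit{et al.} 2008). Knots of finite M\"obius energy need not possess a curvature (Freedman \textit{et al.} 1994; Blatt 2012). In the worm-like chain model of DNA the tangent performs a Brownian motion (Rossetto \& Maggs 2003).

For a smooth ribbon, the linking number of the edges, the twist and the writhe are related by \Cal's theorem (\Cal\ 1959, 1961; White 1969; Fuller 1971),
\begin{equation}
 Lk=Tw+Wr. \label{eq:cwf}
\end{equation}
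The writhe is the signed number of self-crossings of the axis, averaged over viewing directions $\vo$ (Fuller 1971). Dennis \& Hannay (2005) found the matching description of twist. Let $N(\vo)$ be the signed number of `local' crossings of the two edges, those which occur where the ribbon is seen edge-on. Writing $\langle\cdot\rangle$ for the average over the sphere of directions, they showed that
\begin{equation}
 Tw=\tfrac12\langle N\rangle, \label{eq:dh}
\end{equation}
from which (\ref{eq:cwf}) follows by counting crossings. Their argument differentiates the frame, and it discards the directions tangent to the axis as a set of zero area. Neither step is available for a rough curve.

Versions of (\ref{eq:cwf}) are known for polygons (Banchoff 1976; Hebda \& Tsau 2002) and for smooth ribbons in spherical and hyperbolic space (DeTurck \& Gluck 2010). The variational theory of rods uses frames with an integrable derivative (Gonzalez \textit{et al.} 2002; Bevilacqua \textit{et al.} 2023). Below that regularity, the closest work we know concerns a plane analogue of (\ref{eq:dh}), the formula for the area of a loop as the integral of its winding number. This holds for H\"older exponents above $1/2$ (Z\"ust 2011), in the range of Young's integral (Sauzedde 2021), and at the exponent $1/2$ under a summability condition (Antonelli \& Young 2026). For Brownian motion it holds as a principal value (Sauzedde 2021). In all these cases the loop, which corresponds to our tangent curve, is continuous and covers zero area.

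Our main result, theorem~\ref{thm:main}, needs no regularity of the tangent. For an axis of finite length we measure twist about the secants spanning an arclength $h$, and call a crossing local if its two points are less than $h$ apart along the ribbon. Equations (\ref{eq:cwf}) and (\ref{eq:dh}) then turn out to be exact at each small scale $h$. Hence twist has a limit as $h\to0$ precisely when writhe does, and (\ref{eq:cwf}) holds whenever it has a meaning. Moreover, (\ref{eq:dh}) holds in the limit whenever the writhe integral converges absolutely. This is proved in section~\ref{sec:proof}.

One would also like to compute twist from the frames alone, by adding up the angles between nearby ones. Section~\ref{sec:formalism} gives an exact expression for the difference between this and the secant twist. The difference tends to zero if the writhe exists as a Lebesgue integral, or if the twist exists as a limit of Riemann sums, or if the tangent is H\"older with exponent above $1/4$. The last case yields \Cal's theorem for the worm-like chain.

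It is then natural to hope that (\ref{eq:dh}), like (\ref{eq:cwf}), is true whenever its two sides exist. This is false. In section~\ref{sec:critical} we construct a ribbon with $1/2$-H\"older frame whose Riemann sums for twist tend to zero absolutely, although $N=2$ in almost every direction. There we also determine the moduli of continuity for which both formulae always hold, and show that the exponent $1/4$ cannot be lowered.

\section{Local crossings, secant twist, and the theorem for rectifiable ribbons}\label{sec:proof}

The axis $\A$ is a simple closed curve of finite length $L$, with points $\va(s)$ labelled by arclength modulo $L$. Its tangent $\vt=\dot\va$ exists almost everywhere. A prime on a vector denotes its value at $s'$, and $|s-s'|$ is distance along the axis. The letter $C$ denotes constants. The length and direction of a chord, and Gauss's integrand, are
\begin{equation}
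 r=|\va'-\va|,\qquad \vc(s,s')=\frac{\va'-\va}{r},\qquad
 G(s,s')=\vc\cdot(\partial_s\vc\times\partial_{s'}\vc)=\frac{\det(\vt,\vc,\vt')}{r^2}.
 \label{eq:G}
\end{equation}

A {\em rectifiable ribbon} is such an axis with a continuous unit vector field $\vu(s)$ transverse to the short chords: for some $h_0\in(0,L/2)$,
\begin{equation}
 \vu(\sigma)\ne\pm\vc(s,s')\qquad\hbox{whenever } s\le\sigma\le s',\quad 0<s'-s\le h_0.
 \label{eq:trans}
\end{equation}
The second edge $\vb=\va+\varepsilon\vu$ then misses $\A$ for all small $\varepsilon>0$. The linking number $Lk$ is the degree of the map $\vC_\varepsilon(s,s')$, the direction of $\va(s')-\vb(s)$, from the torus to the sphere. By a {\em $C^1$ ribbon} we mean one for which $\vt$ and $\vu$ are continuous and perpendicular; (\ref{eq:trans}) is then automatic.

We use the standard properties of the degree $\deg(\mathbf f,D,\vo)$ of a continuous map $\mathbf f$ from a compact oriented surface $D$ to the sphere (Fonseca \& Gangbo 1995). It is defined for $\vo\notin\mathbf f(\partial D)$, is additive in $D$, and is unchanged by homotopies which keep $\mathbf f(\partial D)$ away from $\vo$. If $\mathbf f$ is Lipschitz with jacobian $J$, then for almost every $\vo$ the degree is the sum of the signs of $J$ over the preimages of $\vo$, and
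\begin{equation}
 4\pi\langle\deg(\mathbf f,D,\cdot)\rangle=\int_D J,\qquad
 4\pi\langle\#\mathbf f^{-1}(\cdot)\rangle=\int_D|J|. \label{eq:area}
\end{equation}
In particular, $G$ is integrable exactly when the unsigned number of self-crossings of the axis has finite average.

The crossings of the two edges seen along $\vo$ are the solutions of $\vC_\varepsilon=\pm\vo$, and the sign of a crossing is that of the jacobian. The signed number of those in the strip $\Sigma_h=\{|s-s'|\le h\}$, and the {\em local crossing number}, are therefore
\begin{equation}
 N_h(\vo)=\lim_{\varepsilon\to0}\big[\deg(\vC_\varepsilon,\Sigma_h,\vo)+\deg(\vC_\varepsilon,\Sigma_h,-\vo)\big],
 \qquad N(\vo)=\lim_{h\to0}N_h(\vo),
\end{equation}
wherever these limits exist.

A {\em frame} is a pair $(\ve,\vv)$ of perpendicular unit vectors. For a continuous loop of frames and a direction $\vo$ off the curves $\pm\ve(s)$, let $n(\vo)$ be the number of turns which $\vv$ makes about $\ve$ relative to the component of $\vo$ perpendicular to $\ve$. Clearly $n(-\vo)=n(\vo)$. If $\ve$ is Lipschitz, let $Tw(\ve,\vv)$ be the total rotation of $\vv$, in turns, relative to a vector parallel transported along the spherical curve $\ve$. This is $(2\pi)^{-1}\int\rd s\,(\ve\times\vv)\cdot\dot\vv$ when $\vv$ is also Lipschitz. We need the calculation of Dennis \& Hannay (2005) in the following form.

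\begin{lemma}
For a continuous loop of frames, the mesh of semicircles $\vV(s,\theta)=-\ve\cos\theta-\vv\sin\theta$, $0\le\theta\le\pi$, has degree $n(\vo)$ at each $\vo$ off the curves $\pm\ve$. If $\ve$ is Lipschitz, then $n$ is integrable and $\langle n\rangle=Tw(\ve,\vv)$.
\end{lemma}

\begin{proof}
For the first statement we may perturb the data so that the loop is smooth and $\vo$ is a regular value. Since $\partial_\theta\vV\times\vV=-\ve\times\vv$ and $\vV\cdot(\ve\times\vv)=0$, the jacobian is
\begin{equation}
 J=(\ve\times\vv)\cdot(\dot\ve\cos\theta+\dot\vv\sin\theta)=\vV\cdot\partial_s(\ve\times\vv). \label{eq:jac}
\end{equation}
Let $\psi(s)$ be the angle from the perpendicular component of $\vo$ to $\vv$, so that $\vo\cdot(\ve\times\vv)=-|\vo\times\ve|\sin\psi$. The semicircle at $s$ contains $\vo$ exactly when $\psi\equiv\pi$ modulo $2\pi$, and there $J=|\vo\times\ve|\dot\psi$. The signs add up to $n(\vo)$. For the second statement, replacing $\vv$ by a nearby Lipschitz framing changes neither side. Integrating (\ref{eq:jac}) over $\theta$ gives $2(\ve\times\vv)\cdot\dot\vv$, and (\ref{eq:area}) applies.
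\end{proof}

For $0<h\le h_0$, the secant direction $\ve_h(s)=\vc(s,s+h)$ is Lipschitz in $s$, however rough the tangent. Let $\vv_h(s)$ be the normalised component of $\vu(s)$ perpendicular to it, and let $n_h$ be the function $n$ for this loop of frames. We define
\begin{equation}
 Tw_h=Tw(\ve_h,\vv_h),\qquad Wr_h=\frac1{4\pi}\iint_{|s-s'|>h}\rd s\,\rd s'\,G,
\end{equation}
and write $Tw$ and $Wr$ for their limits as $h\to0$, when these exist and are finite. For a smooth ribbon these are the usual twist and writhe. For a polygon with edges longer than $h$, the secant runs along the great circle arcs joining successive edge directions, so $Tw_h$ is the usual discrete twist.

\begin{theorem}\label{thm:main}
Consider any rectifiable ribbon.

(a) For $0<h\le h_0$ we have $N_h=2n_h$ off the curves $\pm\ve_h$, and
\begin{equation}
 Tw_h=\tfrac12\langle N_h\rangle,\qquad Lk=Tw_h+Wr_h. \label{eq:exact}
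\end{equation}
Thus $Tw$ exists if and only if $Wr$ exists, and then $Lk=Tw+Wr$.

(b) If $G$ is integrable, then $N$ exists almost everywhere, $\langle|N_h-N|\rangle\to0$, and
\[
 Tw=\tfrac12\langle N\rangle=Lk-Wr.
\]
\end{theorem}

\begin{proof}
As in \Cal's original proof, we separate a strip about the diagonal from the rest of the torus. Here, however, its width stays fixed as $\varepsilon\to0$. Fix $\vo$ off the curves $\pm\ve_h$. On $\Sigma_h$, with $x=s'-s$, the map $\vC_\varepsilon$ is the direction of
\[
 r\,\vc(s,s+x)-\varepsilon\vu(s).
\]
We deform this vector in three steps, with a parameter $0\le\lambda\le1$.

First, keeping the factor $r=r(s,s+x)$, replace the chord direction by $\vc(s,s+(1-\lambda)x+\lambda h\operatorname{sgn}x)$. It becomes $\ve_h(s)$ for $x>0$ and $-\ve_h(s-h)$ for $x<0$. Second, replace the latter by $-\ve_h(s-(1-\lambda)h)$. Both deformations are continuous at $x=0$, where $r=0$. The vector never vanishes, by (\ref{eq:trans}), because each chord used spans an interval of length at most $h$ containing $s$. Third, interpolate linearly from the resulting vector $(\operatorname{sgn}x)\,r\,\ve_h(s)-\varepsilon\vu(s)$ to
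\[
 x\,\ve_h(s)-\varepsilon\vv_h(s).
\]
The component along $\vv_h$ remains negative, so again there is no zero.

Throughout, the boundary $x=\pm h$ is mapped to directions within $O(\varepsilon)$ of the curves $\pm\ve_h$, and so avoids $\pm\vo$ for small $\varepsilon$. With $\cot\theta=-x/\varepsilon$, the final map is the mesh of the lemma, less two strips of width $O(\varepsilon)$ at its edges. Its degree at each of $\pm\vo$ is therefore $n_h(\vo)$. Thus $N_h=2n_h$, and the lemma gives the first equation of (\ref{eq:exact}).

On $D_h=\{|s-s'|\ge h\}$ the maps $\vC_\varepsilon$ converge uniformly to the Lipschitz map $\vc$, which takes $\partial D_h$ to the curves $\pm\ve_h$. By additivity,
\begin{equation}
 Lk=n_h(\vo)+\deg(\vc,D_h,\vo). \label{eq:count}
\end{equation}
Averaging with (\ref{eq:area}) gives the second equation.

If $G$ is integrable, then by (\ref{eq:area}) almost every $\vo$ is parallel to only finitely many chords. For such a direction the curves $\pm\ve_h$ avoid $\vo$ for all sufficiently small $h$. The integer $n_h(\vo)$ is then continuous in $h$, hence constant, so $N(\vo)$ exists. For $k<h$, equations (\ref{eq:count}) and (\ref{eq:area}) give
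\[
 \langle|n_h-n_k|\rangle\le\frac1{4\pi}\iint_{k<|s-s'|<h}\rd s\,\rd s'\,|G|.
\]
So $N_h\to N$ in mean, and we may let $h\to0$ in (\ref{eq:exact}).
\end{proof}

For a $C^1$ ribbon, $(\ve_h,\vv_h)\to(\vt,\vu)$ uniformly. Hence, whether or not $G$ is integrable,
\begin{equation}
 N(\vo)=2n(\vo)\qquad\hbox{for $\vo$ off the curves $\pm\vt$}, \label{eq:N2n}
\end{equation}
where $n$ belongs to the loop $(\vt,\vu)$. This is the signed count of edge-on places used by Dennis and Hannay. Theorem~\ref{thm:main} also applies when the curves $\pm\vt$ cover a positive area, as they do in an example at the start of section~\ref{sec:critical}.

\section{Formalism for the twist of a rough frame}\label{sec:formalism}

From now on all ribbons are $C^1$. We write $R=(\vt,\vu)$ for the frame, $\vn=\vt\times\vu$ for the normal to the ribbon, and
\[
 \Delta_p(h)=\int_\A\rd s\,|\vt(s+h)-\vt(s)|^p .
\]
Given two nearby frames, carry $\vu$ by parallel transport along the short arc from $\vt$ to $\vt'$, and let $\tau(R,R')$ be the angle from the result to $\vu'$. This is the twist angle of discrete rod theory (Bergou \textit{et al.} 2008), and
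\begin{equation}
 \sin\tau=\frac{\vn\cdot\vu'-\vu\cdot\vn'}{1+\vt\cdot\vt'}=-\frac{(\vu+\vu')\cdot(\vn'-\vn)}{1+\vt\cdot\vt'}. \label{eq:tau}
\end{equation}
For three nearby frames, the holonomy round the spherical triangle $\vt_1\vt_2\vt_3$ is its signed area $\Omega$, so
\begin{equation}
 \tau(R_1,R_3)=\tau(R_1,R_2)+\tau(R_2,R_3)+\Omega,\qquad
 \tan\frac\Omega2=\frac{\det(\vt_1,\vt_2,\vt_3)}{1+\vt_1\cdot\vt_2+\vt_2\cdot\vt_3+\vt_3\cdot\vt_1}.
 \label{eq:cocycle}
\end{equation}

We say that the {\em twist sums converge} if $(2\pi)^{-1}\sum_i\tau(R(s_i),R(s_{i+1}))$ has a limit over all partitions of $\A$ as the mesh tends to zero. A weaker requirement is that the averages
\begin{equation}
 T_\delta=\frac1{\pi\delta^2}\int_0^\delta\rd h\,\Phi(h),\qquad \Phi(h)=\int_\A\rd s\,\tau(R(s),R(s+h)),
\end{equation}
have a limit $T$ as $\delta\to0$, which we call the {\em frame twist}. To see that it is weaker, average over $s$ the twist sum for the partition $s,s+h,\dots,s+\lfloor L/h\rfloor h,s+L$. If the sums converge, this shows that $\Phi(h)/2\pi h$, and hence $T_\delta$, tends to their limit. Unlike $Tw_h$, the quantity $T_\delta$ makes no use of the chords.

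\begin{theorem}\label{thm:frame}
For a $C^1$ ribbon, $T_\delta+Wr_\delta\to Lk$ under any one of these conditions:
\begin{enumerate}
\item[(i)] $G$ is integrable;
\item[(ii)] the twist sums converge;
\item[(iii)] $\Delta_4(h)=o(h)$, as happens if $\vt$ is H\"older with exponent above $1/4$.
\end{enumerate}
In cases (i) and (ii) both $T$ and $Wr$ exist, and in case (iii) each exists if the other does. When they exist, $T=Tw$ and $Lk=T+Wr$.
\end{theorem}

\begin{proof}
We first find $T_\delta-Tw_\delta$ exactly. Throughout, $s'=s+h$ with $h>0$ small. Choose a smooth field uniformly close to $\vu$, and let $\vv(s,s')$ be the normalised component of its value at $s$ perpendicular to $\vc(s,s')$. The frame $R^*=(\vc,\vv)$ is continuously differentiable in both variables. For fixed $h$ it is close to $(\ve_h,\vv_h)$, so its twist is $Tw_h$. Put
\[
 \alpha=\tau(R(s),R^*),\qquad \beta=\tau(R(s'),R^*),\qquad \Theta(h)=\int_\A\rd s\,(\alpha-\beta).
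\]
Although $R$ is only continuous, $\alpha$ is differentiable in $s'$ and $\beta$ is differentiable in $s$. Letting the third frame approach the second in (\ref{eq:cocycle}) gives
\[
 \partial_{s'}\alpha=(\vc\times\vv)\cdot\partial_{s'}\vv+\frac{rG}{1+\vt\cdot\vc},\qquad
 \partial_{s}\beta=(\vc\times\vv)\cdot\partial_{s}\vv+\frac{rG}{1+\vt'\cdot\vc}.
\]
With $\Omega$ the area of the triangle $\vt\,\vc\,\vt'$, define
\begin{equation}
 P=\frac rh\Big(\frac1{1+\vt\cdot\vc}+\frac1{1+\vt'\cdot\vc}\Big)-1,\qquad
 Q=\frac{r^2}{h^2}\,\frac{2\Omega}{\det(\vt,\vc,\vt')}-1, \label{eq:PQ}
\end{equation}
the last quotient being extended by continuity using (\ref{eq:cocycle}). Let
\[
 p(h)=h\int_\A\rd s\,GP,\qquad q(h)=h\int_\A\rd s\,GQ.
\]

To differentiate $\Theta$, we use $s$ as the variable of integration for $\alpha$ and $s'$ for $\beta$. This gives the first of the equations
\[
 \frac{\rd\Theta}{\rd h}=\int_\A\rd s\,(\partial_{s'}\alpha+\partial_s\beta)=2\pi Tw_h+h\int_\A\rd s\,G+p(h),
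 \qquad 2\pi\frac{\rd Tw_h}{\rd h}=\int_\A\rd s\,G,
\]
and the second follows from (\ref{eq:exact}) and the symmetry of $G$. Thus $\Theta-2\pi hTw_h$ has derivative $p$. It tends to zero with $h$: indeed $\alpha-\beta=\tau(R,R')-\Omega\to0$, and $G=o(h^{-2})$ uniformly, so $Tw_h=o(h^{-1})$. Suppose that $p$ is integrable near zero, as it will be in every application below. Since $\Omega=\frac12h^2G(1+Q)$,
\[
 \Phi(h)=\Theta(h)+\int_\A\rd s\,\Omega=\frac{\rd}{\rd h}(\pi h^2Tw_h)+\int_0^h\rd k\,p(k)+\tfrac12hq(h).
\]
One more integration, together with (\ref{eq:exact}), yields
\begin{equation}
 T_\delta+Wr_\delta-Lk=T_\delta-Tw_\delta=\frac1{\pi\delta^2}\int_0^\delta\rd h\,\big[(\delta-h)p(h)+\tfrac12hq(h)\big]. \label{eq:defect}
\end{equation}

To estimate this, let $\bar\vt=r\vc/h$ be the mean of the tangent over $[s,s']$, and put
\[
 \kappa^2=|\vt-\bar\vt|^2+|\vt'-\bar\vt|^2+\frac1h\int_s^{s'}\rd\sigma\,|\vt(\sigma)-\bar\vt|^2 .
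\]
The last term equals $1-r^2/h^2$. Each of $|\vt-\vc|$, $|\vt'-\vc|$ and $|\vt-\vt'|$ is at most $2\kappa$. Equations (\ref{eq:G}), (\ref{eq:cocycle}) and (\ref{eq:PQ}) therefore give
\begin{equation}
 h^2|G|+|P|+|Q|\le C\kappa^2. \label{eq:kappa}
\end{equation}

In case (i), since $P$ and $Q$ are bounded, the modulus of (\ref{eq:defect}) is at most $C\iint_{\Sigma_\delta}\rd s\,\rd s'\,|G|$, which tends to zero. In case (iii), Jensen's inequality gives
\[
 |p|+|q|\le\frac Ch\int_\A\rd s\,\kappa^4\le\frac Ch\sup_{0<k\le h}\Delta_4(k)\to0.
\]

In case (ii), let $M(I)$ be the largest value of $|\det(\vt(x),\vt(y),\vt(z))|$ for $x\le y\le z$ in the interval $I$. Given a fine partition, choose such a maximising triple in each of its intervals $I_i$, and add all the points $x_i,z_i$ to the partition. By (\ref{eq:cocycle}), adding $y_i$ as well lowers the sum of angles by the area $\Omega_i$ of the corresponding triangle. We may do this just for the positive $\Omega_i$, or just for the negative ones. Convergence of the sums therefore forces $\sum|\Omega_i|\to0$, and so
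\begin{equation}
 \sum_iM(I_i)\to0\qquad\hbox{uniformly as the mesh tends to zero.} \label{eq:M}
\end{equation}
Averaging over translates of a partition of step $h$ gives $\int_\A\rd s\,M([s,s+h])=o(h)$. On the other hand,
\begin{equation}
 G=\frac1{r^3}\int_s^{s'}\rd\sigma\,\det(\vt,\vt(\sigma),\vt'), \label{eq:triple}
\end{equation}
so $h^2|G|\le CM([s,s+h])$. Again $p,q\to0$. The remaining assertions follow from theorem~\ref{thm:main}.
\end{proof}

Theorem~\ref{thm:main}(b) assumes that the unsigned number of {\em nonlocal} crossings has finite average. The same assumption on the {\em local} crossings is also sufficient.

\begin{theorem}\label{thm:bv}
Suppose that the number of places at which a $C^1$ ribbon is edge-on, $\#\{s:\vo\cdot\vn(s)=0\}$, has finite average. Then the twist sums converge, $N$ is integrable, and (\ref{eq:cwf}) and (\ref{eq:dh}) hold.
\end{theorem}

\begin{proof}
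By Crofton's formula, the hypothesis says that the curve $\vn$ has finite length. By (\ref{eq:tau}), the twist sums then converge to the Stieltjes integral $-(2\pi)^{-1}\int\vu\cdot\rd\vn$, which equals $Tw$ by theorem~\ref{thm:frame}. A compact plane set whose inscribed triangles have area at most $A$ has itself area at most $4A$. Central projection and (\ref{eq:M}) therefore show that the curve $\vt$ covers zero area.

Take a sequence of partitions with mesh tending to zero. Let $\vn_j$ be the corresponding geodesic polygons inscribed in $\vn$. Let $\vu_j$ be the piecewise linear interpolant of $\vu$, projected perpendicular to $\vn_j$ and normalised. The Lipschitz frames $(\vu_j\times\vn_j,\vu_j)$ converge uniformly to $R$, so their turning numbers $n^{(j)}$ converge to $n$ almost everywhere. Since the lengths of the $\vn_j$ are bounded, their twists $-(2\pi)^{-1}\int\vu_j\cdot\rd\vn_j$ converge to $Tw$. For almost every $\vo$,
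\[
 |n^{(j)}(\vo)|\le\#\{s:\vo\cdot\vn_j=0\}\le\#\{s:\vo\cdot\vn=0\},
\]
because a side of the polygon has one zero if $\vo\cdot\vn$ changes sign between its ends, and none otherwise. The lemma and dominated convergence give $\langle n\rangle=Tw$, and (\ref{eq:N2n}) completes the proof.
\end{proof}

Case (iii) of theorem~\ref{thm:frame} applies to the worm-like chain. Consider a random $C^1$ axis of length $L$. Suppose that its parameter circle is covered by finitely many fixed open intervals, on each of which the law of $\vt$ is absolutely continuous with respect to that of Brownian motion on the sphere. We claim that {\em almost surely $Wr$ exists, and $Lk=T+Wr$ for every continuous framing, where $T$ is the rotation of $\vu$ relative to stochastic parallel transport.}

Brownian paths are H\"older with every exponent below $1/2$, so (iii) holds, and only the limit of $T_\delta$ has to be found. This is a local question, so we may take $\vt$ to be Brownian near a closed interval $I$. A parallel frame obeys the It\^o equations
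\[
 \rd\vu_0=-\vt\,\rd B_1-\tfrac12\vu_0\,\rd s,\qquad \rd\vn_0=-\vt\,\rd B_2-\tfrac12\vn_0\,\rd s .
\]
The numerator in (\ref{eq:tau}) for this frame is therefore
\[
 Y(s,s')=\int_s^{s'}e^{(\sigma-s')/2}\big[\vu_0(s)\cdot\vt(\sigma)\,\rd B_2(\sigma)-\vn_0(s)\cdot\vt(\sigma)\,\rd B_1(\sigma)\big].
\]
It has mean zero and variance $O(h^2)$, and its values on disjoint intervals are uncorrelated. So $X(h)=h^{-1}\int_I\rd s\,Y(s,s+h)$ has mean square $O(h)$. Hence $|X|/h$ is almost surely integrable near zero, and $\delta^{-2}\int_0^\delta\rd h\,hX\to0$. The frame is H\"older with exponent above $1/3$, so its twist angle is $Y/2+o(h)$ uniformly. It thus contributes nothing to $T$. A framing at an angle $\varphi(s)$ to $\vu_0$ adds $\varphi(s')-\varphi(s)$ to $\tau$, and so contributes the change of $\varphi/2\pi$ across $I$, as claimed.

\section{Ribbons at the critical regularity}\label{sec:critical}

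Two of our three constructions are specified by a {\em slope}, a continuous complex function $\zeta(s)$ of compact support. The curve in $\mathbb C\times\mathbb R$ with tangent
\begin{equation}
 \vt=(\zeta,1)/\sqrt{1+|\zeta|^2} \label{eq:slope}
\end{equation}
rises steadily, so it is simple. We join its two straight ends by a smooth arc to make a simple closed curve, and take any continuous framing. We write $S(x)=x^{-1}\sin x$.

By (\ref{eq:kappa}) and Jensen's inequality, $\int_\A\rd s\,|G(s,s+h)|\le Ch^{-3}\int_0^h\rd k\,\Delta_2(k)$. So $G$ is integrable whenever
\begin{equation}
 \int_0^1\rd h\,\Delta_2(h)/h^2<\infty, \label{eq:H12}
\end{equation}
that is, whenever $\vt$ is in the Sobolev space $H^{1/2}$. (This is known from the theory of M\"obius energy; see Freedman \textit{et al.} 1994; Blatt 2012.) For example, a conformal map of the disk onto the inside of a Jordan curve of positive area has continuous boundary values in $H^{1/2}$. Using them as the slope, cut off smoothly outside one period, we get a ribbon satisfying (\ref{eq:dh}) whose tangents cover a positive area.

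\subsection{The exact modulus of continuity}

\begin{theorem}\label{thm:modulus}
Let $\omega$ be a continuous, strictly increasing, concave function with $\omega(0)=0$. Equations (\ref{eq:cwf}) and (\ref{eq:dh}) hold, with finite terms, for every $C^1$ ribbon with $|\vt-\vt'|=O(\omega(|s-s'|))$ if and only if
\[
 \int_0^1\rd h\,\omega(h)^2/h^2<\infty.
\]
If the integral diverges, there is such a ribbon with $Wr_h\to+\infty$ and $Tw_h\to-\infty$.
\end{theorem}

\begin{proof}
Sufficiency follows from (\ref{eq:H12}) and theorem~\ref{thm:main}. For the converse we use a lacunary series, the usual source of loops with divergent area (see, for example, Imkeller \& Pr\"omel 2014). For $k\ge0$ put $\omega_k=\min(\omega(2^{-k}),2^{-k/2})$ and $\eta_k=2^k\omega_k^2\le1$. Then $\omega_k$ is nonincreasing, $2^k\omega_k$ is nondecreasing, and $\sum\eta_k=\infty$. Let
\[
 K=\{k:\ \eta_j\le2^{|j-k|/2}\eta_k\hbox{ for all }j\}.
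\]
For each $j$, an index $k$ which maximises $2^{-|j-k|/2}\eta_k$ belongs to $K$, and the maximum is at least $\eta_j$. Hence $\sum_K\eta_k=\infty$. Along $K$, the numbers $\omega_k$ decrease and the numbers $2^k\omega_k$ increase geometrically, so $\sum_{k\in K}\omega_k\min(1,2^{k-j})\le C\omega_j$. The slope
\[
 \zeta(s)=\sum_{k\in K}\omega_k(e^{i2^ks}-1)\quad(0\le s\le2\pi),\qquad \zeta=0\quad\hbox{elsewhere},
\]
therefore has modulus of continuity $O(\min(\omega(h),h^{1/2}))$.

Put $\rho=(1+|\zeta|^2)^{-3/2}$. Equation (\ref{eq:triple}) gives
\[
 \int_\A\rd s\,G(s,s+h)=\frac1{h^3}\int_0^{2\pi}\!\rd s\int_0^h\!\rd\sigma\,\rho(s)\operatorname{Im}\Big[\overline{(\zeta(s+\sigma)-\zeta(s))}\,(\zeta(s+h)-\zeta(s))\Big]+O(h^{-1/2}).
\]
Here $\zeta$ may be continued periodically, at a cost $O(1)$. We expand in the series and integrate over $\delta<h<h_0$. Since $\rho$ is $1/2$-H\"older, its Fourier coefficient at $2^k-2^j$ is $O(2^{-k/2})$ for $j<k$. The two cross terms with these indices thus contribute at most
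\[
 C2^{-k/2}\omega_j\omega_k\int_0^\infty\rd h\,\frac{\min(1,2^jh)\min(1,2^kh)}{h^2}\le C2^{-k/2}2^{-(k-j)/2}(1+k-j),
\]
which is summable. In the diagonal term $k$, the mean over $\sigma$ of the imaginary part is $-2\omega_k^2x^2S(x)S'(x)$, where $x=2^{k-1}h$. It follows that
\[
 Wr_\delta=\frac1{4\pi}\Big(\int_0^{2\pi}\rd s\,\rho\Big)\sum_{k\in K}\eta_k\,S(2^{k-1}\delta)^2+O(1)\to+\infty,
\]
and $Tw_\delta\to-\infty$ by (\ref{eq:exact}).
\end{proof}

\subsection{An untwisted ribbon which looks twisted}

In particular, (\ref{eq:dh}) holds for all H\"older exponents above $1/2$. At the exponent $1/2$ it can fail although nothing diverges.

\begin{theorem}\label{thm:peano}
There is a $C^1$ ribbon, with $\vt$ and $\vu$ both $1/2$-H\"older, such that
\[
 \sum_i|\tau(R(s_i),R(s_{i+1}))|\to0
\]
over all partitions as the mesh tends to zero, while $N(\vo)=2$ for almost every $\vo$. Thus $Tw=T=0$ and $Wr=Lk$, but $\frac12\langle N\rangle=1$.
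\end{theorem}

The tangent will follow a variant of Peano's curve. Its winding number about a typical point performs a fair random walk as the curve is refined, and is stopped on reaching $-1$. The limit of the mean winding number then differs from the mean of the limit.

\begin{proof}
{\em The hemisphere.} We identify the unit square with the closed upper hemisphere by an orientation-preserving bi-Lipschitz map of constant jacobian. To obtain one, map the boundary of the square to a circle at constant speed, extend linearly along rays from the centre $O$, and apply Lambert's equal-area map, taking $O$ to the pole.

Fix a continuous unit tangent field on the hemisphere. Consider a loop of frames with $\vt$ in the hemisphere. Let $w(\vo)$ be the winding number of $\vt$ about $\vo$, and let $\mu$ be the number of turns of $\vu$ relative to the fixed field. For $\vo$ in the open hemisphere, the field $\vo-(\vo\cdot\ve)\ve$ has just one zero $\ve$ in the hemisphere, of index $+1$. Therefore
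\begin{equation}
 n(\vo)=\mu-w(\vo),\qquad\hbox{and for a Lipschitz loop}\qquad Tw(\vt,\vu)=\mu-\int w, \label{eq:nw}
\end{equation}
by the lemma, the integral being over the unit square. So a framing along a Lipschitz loop $\vt$ closes up exactly when its twist plus $\int w$ is an integer.

{\em The generator.} Call a lattice point $(x,y)$ of $[0,5]^2$ even or odd according to the parity of $x+y$. Give the odd points the heights $H=1$ if $x$ is even and $H=0$ if $x$ is odd, with two exceptions:
\[
 H(1,2)=2,\qquad H(4,3)=-1 .
\]
Cut each of the 25 unit squares along the diagonal joining its even corners, and give each half the height of its odd corner. The two halves always differ in height by one. Orient each diagonal so that the higher half is on its left. The lower height is $+1$ in the four squares about $(1,2)$, it is $-1$ in the four squares about $(4,3)$, and it is $0$ in the other 17.

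Along the top and left sides $H=1$, and along the other two sides $H=0$. The boundary of the 2-chain $H$ thus consists of the 25 diagonals and the path $(5,5)\to(0,5)\to(0,0)$. So the diagonals enter and leave each vertex equally often, apart from one extra departure at $(0,0)$ and one extra arrival at $(5,5)$. They form a connected graph. By Euler's theorem they can be ordered into a directed path $\Gamma$ from $(0,0)$ to $(5,5)$. When closed along the top and left sides, $\Gamma$ has winding number $H$.

{\em The tangent curve.} Let $\vt_0$ be the polygonal loop
\[
 O\to(0,0)\Rightarrow(1,1)\to O\to(1,1)\to(0,1)\to(0,0)\to O
\]
in the unit square, each segment occupying a unit interval of $s$. The segment marked $\Rightarrow$ is called {\em live}, and has label $0$. In general, a live edge of $\vt_j$ is a diagonal of a square cell of side $5^{-j}$, traversed at constant speed in an interval of length $25^{-j}$. If its label is $\lambda$, the winding number $w_j$ of $\vt_j$ is $\lambda$ on the right half of the cell and $\lambda+1$ on the left half. To form $\vt_{j+1}$, we change each live edge, within its own interval, as follows.
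\begin{itemize}
\item If $\lambda\ge0$, replace it by a rotated and scaled copy of $\Gamma$ with the same ends. The 25 new edges are live, and $w_{j+1}=\lambda+H$ on the cell.
\item If $\lambda=-1$, replace it by the two sides of the cell on its left. These are never changed again, and $w_{j+1}=-1$ on the whole cell.
\end{itemize}
Neither change affects the winding number outside the cell.

The label at a uniformly random point of the square performs a random walk, with steps $+1,-1,0$ of probabilities $4/25,4/25,17/25$, until it reaches $-1$. It does so almost surely. Hence the total area $A_j$ of the live cells tends to zero; $A_j$ is also the total length of the live intervals. The loops $\vt_j$ converge uniformly to a loop $\vt$. Almost every point lies off the main diagonal and inside a cell which has ceased to be live. Such a point is not on $\vt$, and $w=-1$ there.

{\em The framing.} Starting from a fixed vector $\vu_*$ at $O$, let $\vu_j$ twist about $\vt_j$ at the rate of $-\frac12$ turn per unit of $s$ on the live edges, and be parallel elsewhere. Since $\int w_0=\frac12$, the frame $R_0=(\vt_0,\vu_0)$ closes up, with $\mu=0$. Replacing an edge by $\Gamma$ alters neither the twist nor $\int w$. The other replacement raises the twist by $\frac12 25^{-j}$ and lowers $\int w$ by the same amount. Apply (\ref{eq:nw}) to the loop made of a replacement and the reversed edge: it shows that the frame at the end of the edge is unchanged. Thus $R_{j+1}=R_j$ outside the live intervals of $\vt_j$, and every $R_j$ is closed, with $\mu=0$.

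Let $d(R,R')$ be the infimum of the lengths of spherical paths along which parallel transport takes $R$ to $R'$. This is a metric, and for nearby frames
\begin{equation}
 C^{-1}d\le|\vt-\vt'|+|\tau|^{1/2}\le Cd. \label{eq:cc}
\end{equation}
Indeed, a rotation by $\varphi$ about $\vt$ is produced by a circle of length $O(|\varphi|^{1/2})$, while a short loop of length $\ell$ encloses signed area $O(\ell^2)$. The speed of $\vt_j$ is at most $C5^j$ and the rate of twist is bounded. So
\[
 d(R_j(s),R_j(s'))\le C5^j|s-s'|+C|s-s'|^{1/2}.
\]
Since $R_{j+1}$ and $R_j$ agree at the ends of each live interval, it follows that $d(R_{j+1}(s),R_j(s))\le C5^{-j}$. The frames therefore converge uniformly to a loop $R$. Choosing $25^{-j}$ comparable to $|s-s'|$, we obtain
\begin{equation}
 d(R(s),R(s'))^2\le C|s-s'|. \label{eq:holder}
\end{equation}
In particular, $R$ is $1/2$-H\"older. It has $\mu=0$, so (\ref{eq:nw}) and $n(-\vo)=n(\vo)$ give $n=1$ almost everywhere on the sphere.

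Now fix $j$ and take a partition of mesh $\delta$. Those of its intervals which meet a live interval of $\vt_j$ have total length at most $A_j+2\cdot25^j\delta$. On the others $R=R_j$ is parallel, so $d\le C5^j|s-s'|$. By (\ref{eq:cc}) and (\ref{eq:holder}),
\[
 \sum_i|\tau(R(s_i),R(s_{i+1}))|\le C(A_j+25^j\delta).
\]
Letting $\delta\to0$ and then $j\to\infty$ shows that these sums tend to zero.

{\em The axis.} Integrate $\vt$ to get a space arc, whose height never decreases. A double point would require an interval on which $\vt$ stays on the equator and has zero integral. This is impossible if $\vt$ remains in a closed half of the equator, as it does on the path $(1,1)\to(0,1)\to(0,0)$. Any other interval spent on the equator lies within the original live interval. The vertices of the first copy of $\Gamma$ are never moved, and of any three consecutive ones at least one is interior to the square. So during such an interval $\vt$ lies in at most three cells of side $1/5$, and covers less than half the perimeter. The arc is therefore simple.

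Its tangent is vertical at both ends. Close it to a simple $C^1$ curve by a smooth arc in a vertical plane through the two ends. Take $\vu_*$ normal to that plane, and put $\vu=\vu_*$ on the closing arc. There $\tau=0$, and since $\vo\cdot\vu$ is constant, there is no contribution to $n(\vo)$ when $\vo\cdot\vu_*\ne0$. By (\ref{eq:N2n}), $N=2$ almost everywhere. The last assertion follows from theorem~\ref{thm:frame}(ii).
\end{proof}

By (\ref{eq:count}), the signed number of self-crossings of this axis is $Lk-1$ in almost every direction. So the description of writhe as an average crossing number fails too, by the opposite amount, and (\ref{eq:cwf}) remains true.

\subsection{The exponent one quarter}

Finally we show that $o(h)$ cannot be replaced by $O(h)$ in theorem~\ref{thm:frame}(iii). The situation resembles that at the exponent $1/3$ for energy conservation in ideal fluids (Constantin \textit{et al.} 1994) and for degree formulae of circle maps (Kahane 2005; Frank \& Ivanisvili 2026). There the error is cubic in the increments, whereas in (\ref{eq:defect}) it is quartic.

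\begin{theorem}\label{thm:quarter}
For each integer $m\ge5$ there is a $C^1$ ribbon with $\Delta_4(h)=O(h)$, and with $\vt$ H\"older of exponent $\frac14-\frac1{4m}$, for which $T$ and $Wr$ both exist and
\[
 T+Wr-Lk=\frac{12\log2-7}{32\pi m}\ne0 .
\]
\end{theorem}

\begin{proof}
Consider first a helix, of slope $\sqrt\xi\,e^{\pm iks}$ with $\xi\le1$. Put $x=kh/2$, $S=S(x)$ and $F(y)=1-(1+y)^{-1/2}$. After a rotation, the slopes of $\vt$, $\vc$ and $\vt'$ are $\sqrt\xi\,e^{\mp ix}$, $\sqrt\xi\,S$ and $\sqrt\xi\,e^{\pm ix}$, and $r^2/h^2=(1+\xi S^2)/(1+\xi)$. Substitution in (\ref{eq:G}) gives
\begin{equation}
 G=\mp\frac{k^2\xi SS'}{2(1+\xi S^2)^{3/2}}=\mp\frac{\rd}{\rd h}\big[kF(\xi S^2)\big]. \label{eq:helix}
\end{equation}
Substitution in (\ref{eq:PQ}) gives $P=\xi P_1+O(\xi^2)$ and $Q=\xi Q_1+O(\xi^2)$, uniformly in $x$, where
\begin{equation}
 P_1=\tfrac14Z-\tfrac12(1-S^2),\qquad Q_1=\tfrac14Z+\tfrac12\sin^2x-(1-S^2),\qquad Z=1+S^2-2S\cos x. \label{eq:P1}
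\end{equation}

For $j\ge2$ let $k_j=j^m$ and $\xi_j=j^{(1-m)/2}$, so that $j^{-2}k_j\xi_j^2=1/j$. Define $\xi_j^+$ by $F(\xi_j^+)=2F(\xi_j)$; then $\xi_j^+=2\xi_j+\frac32\xi_j^2+O(\xi_j^3)$. For each $j$ take a right-handed helix with parameters $k_j,\xi_j^+$ and length $j^{-2}$, and a left-handed helix with parameters $k_j,\xi_j$ and length $2j^{-2}$. Extend each by two ramps of length $1/k_j$, on which the amplitude of the slope falls linearly to zero. Placing all these pieces end to end defines a continuous slope $\zeta$ of compact support.

The slope of a piece with parameters $k,\xi$ oscillates by at most $C\sqrt\xi\min(1,kh)$ over a distance $h$. At most two pieces contribute to any increment of $\zeta$. Since $\sqrt{\xi_j}=k_j^{-(m-1)/4m}$, the H\"older exponent is as stated, and
\[
 \Delta_4(h)\le C\sum_jj^{-2}\xi_j^2\min(1,k_jh)^4=Ch\sum_j\frac1j\min\big((k_jh)^{-1},(k_jh)^3\big)=O(h).
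\]
In the last step, and again below, we use the following fact. If $f$ is continuous and $|f(x)|\le C\min(x,1/x)$, then
\begin{equation}
 \lim_{h\to0}\sum_j\frac1j\,f(k_jh/2)=\frac1m\int_0^\infty\rd x\,\frac{f(x)}x , \label{eq:riemann}
\end{equation}
because the sum is a Riemann sum of step $(h/2)^{1/m}$ for $f(y^m)/y$.

The ends of the helices have little effect. If $[s,s+h]$ meets a piece but is not contained in its helical part, it meets one of the ramps, and such $s$ have measure at most $2(h+1/k)$. By (\ref{eq:kappa}), the integral of $|G|$ over all these pairs, with $h$ small, is at most
\[
 C\sum_j\xi_j\int_0^1\rd h\,\frac{(h+1/k_j)\min(1,k_jh)^2}{h^2}\le C\sum_j\xi_j\log k_j<\infty .
\]
The $s$ for which $[s,s+h]$ lies inside a helix of length $\ell$ have measure $\max(\ell-h,0)$. Replacing this by $\ell$ causes an error with the same bound. Also, $G$ is bounded on the smooth closing arc. Hence, up to integrable functions of $h$, the integrals of $G$, $GP$ and $GQ$ over $s$ are the sums of their values on the helices, weighted by length. The integrable remainders make a convergent contribution to $Wr_\delta$. As in case (i) of theorem~\ref{thm:frame}, their contribution to (\ref{eq:defect}) tends to zero. We omit them from now on.

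By (\ref{eq:helix}), $2\pi Wr_\delta$ is then a constant plus
\[
 \sum_jj^{-2}k_j\big[F(\xi_j^+S^2)-2F(\xi_jS^2)\big]=\sum_j\frac1j\big[\tfrac34(S^2-S^4)+O(\xi_j)\big],\qquad S=S(k_j\delta/2).
\]
The main term converges as $\delta\to0$ by (\ref{eq:riemann}), and the error term converges by dominated convergence. So $Wr$ exists. In the same way,
\[
 p(h)=-\sum_j\frac2j\,xSS'\,[P_1+O(\xi_j)]\Big|_{x=k_jh/2}\ \longrightarrow\ p_0=-\frac2m\int_0^\infty\rd x\,SS'P_1,
\]
and $q$ tends to the corresponding limit $q_0$, with $Q_1$ in place of $P_1$. By (\ref{eq:defect}) and (\ref{eq:P1}), $T$ exists and
\[
 T+Wr-Lk=\frac{2p_0+q_0}{4\pi}=\frac1{2\pi m}\int_0^\infty\rd x\,(-SS')\Big(-\frac54+\frac{11}4S^2-\frac32S\cos x+\frac12\sin^2x\Big).
\]
Integrating by parts and using $\int_0^\infty\rd x\,x^{-3}\sin^4x=\log2$, the integrals of $-SS'$ against $1$, $S^2$, $S\cos x$ and $\sin^2x$ are found to be $\frac12$, $\frac14$, $\frac13(1-\log2)$ and $\frac12\log2$. The last displayed integral is therefore $(12\log2-7)/16$.
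\end{proof}

This discrepancy concerns the frame twist only. By theorem~\ref{thm:main}, the secant twist of the same ribbon exists and satisfies $Lk=Tw+Wr$.

\section*{References}
\begingroup\small\parindent0pt\parskip3pt

Antonelli, G. \& Young, R. 2026 Area of H\"older curves and coarea formula on the Heisenberg group. arXiv:2605.15987.

Banchoff, T. 1976 Self linking numbers of space polygons. \textit{Indiana Univ. Math. J.} \textbf{25}, 1171--1188.

Bergou, M., Wardetzky, M., Robinson, S., Audoly, B. \& Grinspun, E. 2008 Discrete elastic rods. \textit{ACM Trans. Graph.} \textbf{27}, article 63.

Bevilacqua, G., Lussardi, L. \& Marzocchi, A. 2023 Geometric invariants of non-smooth framed curves. arXiv:2301.03525.

Blatt, S. 2012 Boundedness and regularizing effects of O'Hara's knot energies. \textit{J. Knot Theory Ramif.} \textbf{21}, 1250010.

\Cal, G. 1959 L'int\'egrale de Gauss et l'analyse des n\oe uds tridimensionnels. \textit{Rev. Math. Pures Appl.} \textbf{4}, 5--20.

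\Cal, G. 1961 Sur les classes d'isotopie des n\oe uds tridimensionnels et leurs invariants. \textit{Czech. Math. J.} \textbf{11}, 588--625.

Constantin, P., E, W. \& Titi, E. S. 1994 Onsager's conjecture on the energy conservation for solutions of Euler's equation. \textit{Commun. Math. Phys.} \textbf{165}, 207--209.

Dennis, M. R. \& Hannay, J. H. 2005 Geometry of \Cal's theorem. \textit{Proc. R. Soc. A} \textbf{461}, 3245--3254.

DeTurck, D. \& Gluck, H. 2010 Linking, twisting, writhing and helicity on the 3-sphere and in hyperbolic 3-space. arXiv:1009.3561.

Fonseca, I. \& Gangbo, W. 1995 \textit{Degree theory in analysis and applications}. Oxford University Press.

Frank, R. L. \& Ivanisvili, P. 2026 The winding number at the critical H\"older exponent 1/3: failure of universal Fourier summation. arXiv:2607.25862.

Freedman, M. H., He, Z.-X. \& Wang, Z. 1994 M\"obius energy of knots and unknots. \textit{Ann. Math.} \textbf{139}, 1--50.

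Fuller, F. B. 1971 The writhing number of a space curve. \textit{Proc. Natl Acad. Sci. USA} \textbf{68}, 815--819.

Gonzalez, O., Maddocks, J. H., Schuricht, F. \& von der Mosel, H. 2002 Global curvature and self-contact of nonlinearly elastic curves and rods. \textit{Calc. Var.} \textbf{14}, 29--68.

Hebda, J. J. \& Tsau, C. M. 2002 Normal holonomy and writhing number of polygonal knots. \textit{Pacific J. Math.} \textbf{204}, 77--95.

Imkeller, P. \& Pr\"omel, D. J. 2014 Existence of L\'evy's area and pathwise integration. arXiv:1404.3645.

Kahane, J.-P. 2005 Sur l'\'equation fonctionnelle $\int_{\mathbb T}(\psi(t+s)-\psi(s))^3\,\rd s=\sin t$. \textit{C. R. Math.} \textbf{341}, 141--145.

Rossetto, V. \& Maggs, A. C. 2003 Writhing geometry of open DNA. arXiv:physics/0301028.

Sauzedde, I. 2021 L\'evy area without approximation. arXiv:2101.03992.

White, J. H. 1969 Self-linking and the Gauss integral in higher dimensions. \textit{Am. J. Math.} \textbf{91}, 693--728.

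Z\"ust, R. 2011 Integration of H\"older forms and currents in snowflake spaces. \textit{Calc. Var.} \textbf{40}, 99--124.

\endgroup

\end{document}
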